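\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\A}{\mathscr{A}_n}
\newcommand{\D}[1][n]{\mathscr{D}_{#1}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\W}{\mathfrak{S}_n[G]}
\newcommand{\n}{\mathbf{n}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\zero}{\hat{0}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\bl}{bl}

\title{Orbit configuration spaces and quotients of $G$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

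\begin{document}

\begin{abstract}
Bibby and Gadish showed that the layers of the arrangement attached to an orbit configuration space form a generalized Dowling poset, whose intervals are products of partition and Dowling lattices.

We give a simpler proof of both assertions by viewing the poset as a collection of quotients of one finite $G$-set. Layers are then found by eliminating one variable at a time, intervals by restricting to fibers, and the characteristic polynomial by counting maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orbit configuration spaces}
Let a finite group $G$ act on a space $X$, and let $S$ be the set of points with nontrivial stabilizer. The \emph{orbit configuration space} $\Conf_n^G(X\setminus S)$, introduced in \cite{Xic}, consists of the $n$-tuples of points of $X\setminus S$ lying in distinct orbits. It is obtained from $X^n$ by deleting the subspaces
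\begin{align*}
H_{ij}(g)&=\{x\in X^n\mid gx_i=x_j\} &&(i<j,\ g\in G),\\
H_i^s&=\{x\in X^n\mid x_i=s\} &&(s\in S),
\end{align*}
which form the arrangement $\A(G,X)$. A \emph{layer} is a connected component of an intersection of some of these subspaces, the empty family giving $X^n$. Layers are ordered by reverse inclusion. The main result of Bibby and Gadish \cite{BG} identifies this poset with a combinatorially defined poset $\D(G,S)$ and determines its intervals.

This paper reproves that result from one observation. The equations above only compare the symbols $gx_i$ and $s$, and these symbols form a finite $G$-set. A layer can be recorded by saying which symbols are equal on it. That record is an ordinary set partition, and the order on layers becomes ordinary refinement.

\subsection{Running assumptions and notation}
Throughout, $G$ and $S$ are finite, $S$ may be empty, and $\n=\{1,\dots,n\}$ with $n\geq1$. As in \cite{BG}, the space $X$ is a connected CW complex or a connected variety over an algebraically closed field. Varieties are separated and are identified with their sets of closed points. Thus the powers of $X$ are connected and the members of $\A(G,X)$ are closed.

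We assume that $X$ has more than one point, and hence is infinite. This is tacit in \cite{BG}, and it is necessary, since a one-point space has only one layer.

The wreath product $\W=G^n\rtimes\mathfrak S_n$ acts on $E^n$ for every $G$-set $E$. For $w=(g_1,\dots,g_n,\sigma)$, the rule is
\begin{equation}\label{eq:action}
(w.x)_{\sigma(i)}=g_ix_i.
\end{equation}

\subsection{Combinatorics}
The poset $\D(G,S)$, recalled in \S\ref{sec:comb}, is defined for any finite $G$-set $S$. It generalizes the partition lattice $\Q_{\n}$ and the lattice $\D(G)$ of Dowling \cite{Dow}. In \S\ref{sec:model} we identify it with a poset of invariant partitions. This yields the following (Theorem \ref{thm:intervals}), which is \cite[Thm.~2.4.2]{BG}.

\begin{introthm}[\textbf{Local structure}]\label{A}
Each closed interval of $\D(G,S)$ is a product of partition lattices and of Dowling lattices of stabilizers of points of $S$. It is therefore a geometric lattice, and its proper part has the homology of a wedge of spheres.
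\end{introthm}

The original proof constructs two explicit recoloring bijections, one for lower and one for upper intervals. Here nothing is recolored. We restrict an invariant partition to the fibers of an equivariant map, which produces both kinds of factor at once and visibly respects the order.

The next statement (Theorem \ref{thm:charpoly}) is derived in \cite[Thm.~2.5.2]{BG} from Hallam's work on quotient posets \cite{Hal}. In our model it is a count of injective maps.

\begin{introthm}[\textbf{Characteristic polynomial}]\label{B}
If $\mu$ is the M\"obius function of $\D(G,S)$, then
\[
\sum_{\beta\in\D(G,S)}\mu(\zero,\beta)\,t^{n-\rk\beta}=\prod_{i=0}^{n-1}(t-|S|-i|G|).
\]
\end{introthm}

\subsection{Topology}
In \S\ref{sec:top} we prove the main theorem (Theorem \ref{thm:layers}), which is \cite[Thm.~3.2.5]{BG}.

\begin{introthm}[\textbf{Poset of layers}]\label{C}
There is a natural $\W$-equivariant isomorphism from $\D(G,S)$ to the poset of layers of $\A(G,X)$.
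\end{introthm}

Bibby and Gadish build a subspace block by block, check the two covering relations separately, and recover a colored partition from a layer using three intersection rules. We replace the checks and the inverse construction by Lemma \ref{lem:solve}, which solves a single equation. The same lemma identifies the order on $\D(G,S)$ and splits an intersection into its components.

The formula of \cite{BG} for the motive of $\Conf_n^G(X\setminus S)$ follows in \S\ref{sec:motive}. Their spectral sequence \cite[Thm.~3.6.1]{BG} comes from inserting Theorems \ref{A} and \ref{C} into a construction of Petersen \cite{Pet}, and we do not revisit that step.

\subsection{Acknowledgements}
The theorems above are due to Bibby and Gadish, and later work on these posets, such as \cite{Pao,BD}, builds on their paper. We use their definitions and none of their results.

Several of our ingredients have precedents. For $|S|\leq1$, the model by invariant partitions appears in Henderson's work \cite[\S1]{Hen}. Margolis, Rhodes and Silva \cite[Thm.~2.1]{MRS} describe the order on a Dowling lattice by factorization of column monomial matrices, which is another form of the case $|S|=1$. The cases in Lemma \ref{lem:solve} mirror the distinction between links and loops in gain graphs. The proof of Theorem \ref{B} is Rota's argument for chromatic polynomials \cite{Rot}, which Zaslavsky \cite{Zas} applied to gain graphs colored by an arbitrary $G$-set. Restricting to a fiber is the standard passage from $G$-sets over $G/H$ to $H$-sets. What we add is to place all of $S$ inside the set being partitioned, and to derive the three theorems from that model.

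\section{Dowling posets as posets of quotients}\label{sec:comb}

We first recall the definition from \cite[\S2.1]{BG}. Let $S$ be any finite $G$-set and $I$ a finite set. An element $\beta$ of $\D[I](G,S)$ consists of
\begin{itemize}
\item a subset $Z\subseteq I$ with a function $z:Z\to S$, and
\item a partition of $I\setminus Z$ into \textbf{blocks}, each block $B$ carrying a function $b:B\to G$ that is given only up to replacing $b$ by $bg$ with $g\in G$.
\end{itemize}
Write $\bl(\beta)$ for the set of blocks and $\ell(\beta)$ for their number. The order is generated by two upward moves:
\begin{description}
\item[(merge)] replace two blocks $A,B$ by $A\cup B$, with the function $a\cup bg$ for some $g\in G$;
\item[(color)] move a block $B$ into $Z$, setting $z(i)=b(i)s$ on $B$ for some $s\in S$.
\end{description}
Each move raises the rank $\rk\beta=|I|-\ell(\beta)$ by one. The \textbf{Dowling lattice} $\D[I](G)$ is the case $|S|=1$, and the \textbf{partition lattice} is $\Q_I=\D[I](\{e\},\emptyset)$. The group $\W$ acts on $\D(G,S):=\D[\n](G,S)$ by moving $Z$ and the blocks by $\sigma$, and applying \eqref{eq:action} to the functions $z$ and $b$.

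\subsection{Introducing the quotients}

\begin{definition}[\textbf{$(G,S)$-sets}]
A \textbf{$(G,S)$-set} is a $G$-set $E$ containing $S$ as a $G$-subset, such that $G$ acts freely on $E\setminus S$. A \textbf{morphism} of $(G,S)$-sets is an equivariant map that is the identity on $S$.
\end{definition}

The basic example is
\[
F_I:=S\sqcup\bigsqcup_{i\in I}G\xi_i,
\]
with one free orbit for each \emph{variable} $\xi_i$. A morphism $x:F_I\to E$ is an arbitrary choice of the values $x_i=x(\xi_i)$, so we identify such morphisms with points of $E^I$. By choosing orbit representatives, every finite $(G,S)$-set $E$ is isomorphic to $F_J$ with $J=(E\setminus S)/G$.

We order partitions so that finer ones are smaller, and write $\ker f$ for the partition into nonempty fibers of a map $f$. A morphism $f$ factors through a surjective morphism $q$ exactly when $\ker q\leq\ker f$, and the factorization is then unique.

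\begin{definition}[\textbf{Admissible partitions}]\label{def:adm}
A partition $\pi$ of a $(G,S)$-set $E$ is \textbf{admissible} if it is $G$-invariant (that is, $G$ permutes its parts) and
\begin{enumerate}
\item[(i)] no part contains two points of $S$;
\item[(ii)] each part disjoint from $S$ has trivial setwise stabilizer.
\end{enumerate}
The poset of admissible partitions is denoted by $\K(E)$.
\end{definition}

These conditions say precisely that $E\to E/\pi$ is a morphism of $(G,S)$-sets. Since the image of a morphism is a $(G,S)$-set, the admissible partitions are exactly the kernels of morphisms.

\subsection{Eliminating a variable}\label{sec:model}
For $j\in J$ and $v\in F_{J\setminus\{j\}}$, the \textbf{elimination} $\xi_j\mapsto v$ is the surjective morphism $F_J\to F_{J\setminus\{j\}}$ that sends $\xi_j$ to $v$ and fixes the other variables. A morphism $f$ factors through it if and only if $f(\xi_j)=f(v)$.

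\begin{lemma}[\textbf{Solving one equation}]\label{lem:solve}
Let $u\neq v$ in $F_J$. There is a finite set $\Sigma$ of eliminations, each identifying $u$ with $v$, such that every morphism $f:F_J\to E$ with $f(u)=f(v)$ factors through exactly one member of $\Sigma$.
\end{lemma}

\begin{proof}
If $u,v\in S$, there is no such $f$, and we take $\Sigma=\emptyset$. Otherwise, after swapping $u,v$ and translating both by an element of $G$, we may assume $u=\xi_j$. If $v\notin G\xi_j$, take the single elimination $\xi_j\mapsto v$. If $v=g\xi_j$, then $g\neq e$ fixes $f(\xi_j)$, which forces $f(\xi_j)\in S$. In this case take the eliminations $\xi_j\mapsto s$ for all $s\in S$ with $gs=s$.
\end{proof}

Given $\beta\in\D[I](G,S)$, choose a representative $b$ on each block. Define a surjective morphism $q_\beta:F_I\to F_{\bl(\beta)}$ by
\begin{equation}\label{eq:q}
q_\beta(\xi_i)=b(i)\xi_B\quad(i\in B),\qquad q_\beta(\xi_i)=z(i)\quad(i\in Z).
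\end{equation}

\begin{proposition}[\textbf{Partition model}]\label{prop:model}
The assignment $\beta\mapsto\ker q_\beta$ is an isomorphism of posets $\D[I](G,S)\cong\K(F_I)$, independent of choices.
\end{proposition}

\begin{proof}
By \eqref{eq:q}, a surjective morphism $F_I\to F_J$ is the same thing as an element $\beta$ together with a labeling of its blocks by $J$ and a choice of representatives $b$. We say that the morphism \emph{represents} $\beta$. The isomorphisms $F_J\to F_{J'}$ are the maps $\xi_j\mapsto g_j\xi_{\tau(j)}$ with $\tau$ bijective. Composing with one of them relabels the blocks and replaces the $j$th function $b$ by $bg_j$. So two surjections represent the same element exactly when they differ by an isomorphism, that is, when they have the same kernel. Every admissible $\pi$ is such a kernel, since $F_I/\pi\cong F_J$ for some $J$. The assignment is therefore a well-defined bijection.

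Composing $q_\alpha$ with $\xi_B\mapsto g\xi_A$ performs a merge, and composing it with $\xi_B\mapsto s$ colors a block. Thus the moves are exactly the eliminations, and $\alpha\leq\beta$ implies $\ker q_\alpha\leq\ker q_\beta$.

Conversely, suppose $\ker q_\alpha<\ker q_\beta$. Then $q_\beta=fq_\alpha$ with $f$ not injective, so $f$ factors through an elimination $\epsilon$ by Lemma \ref{lem:solve}. Now $\epsilon q_\alpha$ represents an element $\alpha'$ one move above $\alpha$, and $\ker q_{\alpha'}\leq\ker q_\beta$. Induction on $\ell(\alpha)$ gives $\alpha<\alpha'\leq\beta$.
\end{proof}

From now on we identify $\beta$ with $\ker q_\beta$. The minimum $\zero$ is the partition of $F_I$ into singletons.

\subsection{Local structure of the poset}
For each orbit $\oo\in S/G$, fix a point $s_\oo\in\oo$ and let $G_\oo$ be its stabilizer.

\begin{theorem}[\textbf{Local structure}]\label{thm:intervals}
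Let $\alpha\leq\beta$ in $\D(G,S)$, and let $z$ be the $S$-valued function of $\beta$. Then
\begin{align}
\D(G,S)_{\geq\alpha}&\cong\D[\bl(\alpha)](G,S),\label{eq:upper}\\
[\alpha,\beta]&\cong\prod_{B\in\bl(\beta)}\Q_{p_B}\times\prod_{\oo\in S/G}\D[r_\oo](G_\oo),\label{eq:interval}
\end{align}
where $p_B$ and $r_\oo$ are the sets of blocks of $\alpha$ contained in $B$ and in $z^{-1}(\oo)$, respectively.
\end{theorem}

Lower intervals are the case $\alpha=\zero$, where $p_B\cong B$ and $r_\oo\cong z^{-1}(\oo)$.

\begin{proof}
A partition of $F_{\n}$ coarser than $\ker q_\alpha$ is the same as a partition of $F_{\bl(\alpha)}$. The two have the same quotient, so one is admissible exactly when the other is. With Proposition \ref{prop:model}, this proves \eqref{eq:upper}. Writing $q_\beta=fq_\alpha$, it also identifies $[\alpha,\beta]$ with the poset of admissible refinements of $\ker f$.

Let $y$ run over the orbit representatives $\xi_B$ and $s_\oo$ of $F_{\bl(\beta)}$. Let $G_y$ be the stabilizer of $y$, and put $S_y=S\cap\{y\}$. The fiber $C_y=f^{-1}(y)$ meets $S$ in $S_y$, so it is a $(G_y,S_y)$-set.

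A $G$-invariant refinement $\pi$ of $\ker f$ restricts to a $G_y$-invariant partition $\pi_y$ of each $C_y$. Any family of such partitions extends uniquely, by using $g\pi_y$ on the fiber over $gy$. Restriction and extension both preserve refinement. Conditions (i) and (ii) of Definition \ref{def:adm} need only be tested on parts inside the $C_y$, and a group element stabilizing such a part lies in $G_y$. Hence $\pi$ is admissible if and only if every $\pi_y$ is, and
\[
[\alpha,\beta]\cong\prod_y\K(C_y).
\]

An orbit $G\xi_A$ meets $C_y$ exactly when $f(\xi_A)\in Gy$, and it then meets $C_y$ in one $G_y$-orbit. So the $G_y$-orbits of $C_y\setminus S_y$ are indexed by
\[
I_y=\{A\in\bl(\alpha)\mid f(\xi_A)\in Gy\},
\]
and Proposition \ref{prop:model} gives $\K(C_y)\cong\D[I_y](G_y,S_y)$. Since $q_\beta(\xi_i)=a(i)f(\xi_A)$ for $i\in A$, the triple $(I_y,G_y,S_y)$ is $(p_B,\{e\},\emptyset)$ for $y=\xi_B$, and $(r_\oo,G_\oo,\{s_\oo\})$ for $y=s_\oo$. This is \eqref{eq:interval}.
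\end{proof}

The last sentence of Theorem \ref{A} follows from the same classical facts as in \cite{BG}. Partition and Dowling lattices are geometric \cite{Dow}, and so are finite products of geometric lattices. The proper part of a finite geometric lattice of rank $r\geq1$ has free reduced homology concentrated in degree $r-2$ \cite{Fol}.

\begin{example}[\textbf{A proper stabilizer}]
Let $G=\langle g\rangle$ have order four, with $g$ swapping the points of $S=\{s,s'\}$. Let $\beta\in\D[2](G,S)$ be represented by $\xi_1\mapsto s$, $\xi_2\mapsto s'$. The fiber over $s$ is $\{s,\xi_1,g^2\xi_1,g\xi_2,g^3\xi_2\}$. Under $\langle g^2\rangle$ it consists of a fixed point and two free orbits, so $[\zero,\beta]\cong\D[2](\mathbb Z_2)$.
\end{example}

\subsection{Characteristic polynomial}
Let $E$ be a $(G,S)$-set. Every $x\in E^n$ is a morphism $F_{\n}\to E$, so it has a kernel in $\D(G,S)$. Define
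\begin{equation}\label{eq:flat}
E^\beta:=\{x\in E^n\mid\ker x\geq\beta\}=\{yq_\beta\mid y\in E^{\bl(\beta)}\}.
\end{equation}
Here $y$ is determined by $x$, and $q_\beta$ may be replaced by any surjection representing $\beta$.

\begin{theorem}[\textbf{Characteristic polynomial}]\label{thm:charpoly}
In $\mathbb Z[t]$,
\[
\sum_{\beta\in\D(G,S)}\mu(\zero,\beta)\,t^{\ell(\beta)}=\prod_{i=0}^{n-1}(t-|S|-i|G|).
\]
\end{theorem}

For $S\neq\emptyset$, the left side is the characteristic polynomial. For $S=\emptyset$, the poset has rank $n-1$, and one divides both sides by $t$.

\begin{proof}
Take $E=F_J$ with $|J|\geq n$, and put $t=|E|$. If $N(\gamma)$ counts the points of $E^n$ with kernel $\gamma$, then \eqref{eq:flat} gives $t^{\ell(\beta)}=\sum_{\gamma\geq\beta}N(\gamma)$. By M\"obius inversion, the left side equals $N(\zero)$, the number of injective morphisms $F_{\n}\to E$. A morphism is injective exactly when it sends the variables into distinct orbits of $E\setminus S$, and the right side counts these choices. The two polynomials thus agree at infinitely many integers.
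\end{proof}

\section{Symmetric arrangements}\label{sec:top}

We return to the space $X$ and its singular set $S$. By the definition of $S$, the space $X$ is a $(G,S)$-set. Each member of $\A(G,X)$ is given by one equation $x(u)=x(v)$, where $(u,v)$ is $(g\xi_i,\xi_j)$ or $(\xi_i,s)$.

\subsection{The poset of layers}
Formula \eqref{eq:flat} defines a subset $X^\beta\subseteq X^n$ that depends only on $\beta$. In coordinates, it is parametrized by $y\in X^{\bl(\beta)}$ through
\begin{equation}\label{eq:param}
x_i=b(i)y_B\quad(i\in B),\qquad x_i=z(i)\quad(i\in Z).
\end{equation}
This is natural in $X$: an equivariant map $\phi:X\to X'$ with $\phi(S)\subseteq S'$ carries $X^\beta$ into $(X')^{\beta'}$, where $\beta'$ is $\beta$ with $z$ replaced by $\phi z$.

\begin{theorem}[\textbf{Poset of layers}]\label{thm:layers}
The map $\beta\mapsto X^\beta$ is an $\W$-equivariant isomorphism from $\D(G,S)$ to the poset of layers of $\A(G,X)$.
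\end{theorem}

\begin{proof}
\emph{Each $X^\beta$ is a layer.} By \eqref{eq:param}, it is a continuous image of $X^{\ell(\beta)}$, so it is nonempty and connected. It is also the intersection of the $H_i^{z(i)}$ for $i\in Z$ and the $H_{ij}(b(j)b(i)^{-1})$ for $i<j$ in a common block. Hence it is a layer, and it is closed.

\emph{There are no other layers.} Let $H\in\A(G,X)$ have equation $x(u)=x(v)$. A point $yq_\beta$ of $X^\beta$ lies in $H$ exactly when $y(q_\beta u)=y(q_\beta v)$. If $q_\beta u=q_\beta v$, then $X^\beta\cap H=X^\beta$. Otherwise, Lemma \ref{lem:solve} gives
\[
X^\beta\cap H=\bigsqcup_{\epsilon\in\Sigma}X^{\ker(\epsilon q_\beta)}.
\]
Start from $X^n=X^{\zero}$ and impose one equation at a time. It follows that every intersection from $\A(G,X)$ is a finite disjoint union of sets $X^\gamma$. These sets are closed and connected, so they are its components.

\emph{The orders agree.} If $\alpha\leq\beta$, then $X^\alpha\supseteq X^\beta$ by \eqref{eq:flat}. Conversely, suppose $X^\alpha\supseteq X^\beta$. Since $X\setminus S$ has infinitely many orbits, there is an injective morphism $y:F_{\bl(\beta)}\to X$. The point $yq_\beta$ has kernel $\beta$ and lies in $X^\alpha$, so $\alpha\leq\beta$. In particular, $\beta\mapsto X^\beta$ is injective.

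\emph{The map is equivariant.} View $q_\beta$ as an $n$-tuple in $F_{\bl(\beta)}$. By the definition of the action, $w.q_\beta$ represents $w.\beta$. Every morphism $y$ satisfies $w.(yq_\beta)=y\circ(w.q_\beta)$, and so $w.X^\beta=X^{w.\beta}$.
\end{proof}

\begin{example}[\textbf{Type C}]
Let $G=\{e,\iota\}$ act on $\mathbb C^\times$ by inversion, so that $S=\{\pm1\}$, and take $n=2$. Imposing $H_{12}(e)$ eliminates $\xi_2\mapsto\xi_1$. The equation of $H_{12}(\iota)$ then reads $\iota\xi_1=\xi_1$, which is solved by the two eliminations $\xi_1\mapsto\pm1$. These give the components $(1,1)$ and $(-1,-1)$ noted in \cite[\S3.2]{BG}.
\end{example}

\subsection{Motive of the complement}\label{sec:motive}
The inversion that proved Theorem \ref{thm:charpoly} also applies with $X$ in place of a finite set, and recovers \cite[Thm.~3.7.1]{BG} much as it is proved there.

\begin{corollary}[\textbf{Motivic factorization}]
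If $X$ is a variety, then in the Grothendieck ring of varieties,
\[
[\Conf_n^G(X\setminus S)]=\prod_{i=0}^{n-1}([X]-|S|-i|G|).
\]
\end{corollary}

\begin{proof}
The points of $X^n$ with kernel $\gamma$ form the locally closed subset $U_\gamma=X^\gamma\setminus\bigcup_{\delta>\gamma}X^\delta$, and $U_{\zero}=\Conf_n^G(X\setminus S)$. The parametrization \eqref{eq:param} is an isomorphism onto $X^\beta$, with inverse $y_B=b(i)^{-1}x_i$ for any $i\in B$. Therefore $[X]^{\ell(\beta)}=\sum_{\gamma\geq\beta}[U_\gamma]$. M\"obius inversion gives $[U_{\zero}]=\sum_\beta\mu(\zero,\beta)[X]^{\ell(\beta)}$, and Theorem \ref{thm:charpoly} factors this sum.
\end{proof}

\end{document}
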